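\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[authoryear,round]{natbib}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\Pp}{\mathbb P}
\newcommand{\F}{\mathcal F}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\ts}{\theta^\star}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\reg}{\mathrm{regret}}
\newcommand{\Id}{\mathrm{Id}}

\title{Online-to-Confidence-Set Conversions\\ via a Monotone Expectation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Clerico, Flynn, Kot\l owski and Neu showed that the log-loss regret of any sequential forecaster, plus $\log(1/\delta)$, is a valid width for a likelihood-based confidence sequence in a generalized linear model. Their proof invokes Ville's inequality, which the theorem itself contains as a special case. We prove the theorem from first principles with three inequalities: the probability of coverage up to time $n$ dominates an expectation that starts at $1-\delta$ and never decreases. This streamlines the classical arguments, and needs no maximal inequality, stopping time, martingale transform or second probability measure. We then obtain their algorithmic conversions as a special case, and their adaptive, fixed-design and sparse confidence sets, with the same constants, from a single Gaussian integral.
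\end{abstract}

\section{Introduction}

When data are inspected as they arrive, a confidence statement has to hold at all sample sizes at once. We study this requirement for generalized linear models (GLMs). The data are covariates $X_t\in\R^d$ and labels $Y_t\in\R$, and we write $\F_{t-1}=\sigma(X_1,Y_1,\dots,X_{t-1},Y_{t-1},X_t)$. Given $\F_{t-1}$, the label $Y_t$ has density $p(\cdot|X_t,\ts)$ with respect to a base measure $\nu$, where $\ts\in\R^d$ is unknown and
\[
p(y|x,\theta)=\exp\bigl(\ip{\theta}{x}y-\psi(\ip{\theta}{x})\bigr)h(y).
\]
Here $\psi:\R\to\R$ is the log-partition function, which is convex. Each covariate may depend on the past in any way. A \emph{confidence sequence} at level $\delta\in(0,1)$ is a sequence of data-dependent sets with $\Pp[\exists n:\ts\notin\Theta_n]\le\delta$.

The main theorem of \citet{CFKN}, henceforth CFKN, builds such sets from sequential prediction. Take any forecaster of the labels and any reference parameter. Keep the parameters whose log-likelihood falls short of the reference by at most the forecaster's regret plus $\log(1/\delta)$. Their Theorem~2.2 says that these sets form a confidence sequence. Its proof reduces the claim to the maximal inequality of \citet{Ville}. All the difficulty lies in that inequality, since the theorem implies it for every nonnegative martingale started at one (Appendix~\ref{app}). Our aim is a complete proof, with nothing left to a citation, that uses as little as possible.

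The idea is visible with a single observation. Let $R$ be the forecaster's density divided by the true density, both evaluated at the label, and let $G=1-\delta R$. The true parameter is covered when $G>0$. Since $G\le1$ and $\E R\le 1$,
\[
\Pp[G>0]\ \ge\ \E[G;\,G>0]\ \ge\ \E G\ \ge\ 1-\delta .
\]
The middle step says that discarding the outcomes where $G\le0$ cannot lower the expectation of $G$. The last step says that observing a label cannot lower it either. These two steps can be repeated after every new observation, and this proves the theorem.

Time-uniform bounds for likelihood ratios go back to \citet{Ville}, \citet{Wald} and \citet{Robbins}. Online-to-confidence-set conversions were introduced under that name by \citet{APS}. The conversion studied here was also found, in parallel with CFKN and again through Ville's inequality, by \citet{KKMM}. On the probabilistic side, the closest work is the pathwise proof by \citet{Gushchin} of Doob's supermartingale inequality \citep[Chapter~VII, Theorem~3.2]{Doob}. The bound that our induction propagates is an instance of Doob's, so we claim no new inequality. What we offer is a proof with fewer ingredients than the others we know. Those proofs are also short, and the saving for the main theorem is correspondingly modest. Section~\ref{sec:analytic} says exactly what it is.

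Section~\ref{sec:conv} proves the main theorem and deduces the algorithmic conversions. Section~\ref{sec:regret} gives one regret bound, from which Section~\ref{sec:appl} obtains the explicit confidence sets of CFKN. Section~\ref{sec:disc} contains closing remarks. No result of CFKN is used in any proof.

\medskip\noindent\textbf{Notation.}
We write $\mathbb I_C$ for the indicator of an event $C$ and $\E[Z;C]=\E[Z\,\mathbb I_C]$. The loss of $\theta$ in round $t$ is $\ell_t(\theta)=-\log p(Y_t|X_t,\theta)$, which is finite because $h(Y_t)>0$ almost surely. We set $L_n=\sum_{t=1}^n\ell_t$ and $\Lambda_n=\sum_{t=1}^nX_tX_t^\top$.

\section{Online-to-confidence-set conversions}\label{sec:conv}

A \emph{forecaster} is a sequence of probability densities $p_1,p_2,\dots$ with respect to $\nu$ in which $p_t$ is $\F_{t-1}$-measurable (jointly with its argument). It is allowed to depend on $\ts$. Its regret against $\theta$ and its likelihood ratio in round $t$ are
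\[
\reg_n(\theta)=-\sum_{t=1}^n\log p_t(Y_t)-L_n(\theta),
\qquad
R_t=\frac{p_t(Y_t)}{p(Y_t|X_t,\ts)} .
\]

\subsection{Analytic conversions}\label{sec:analytic}

The first assertion below is Theorem~2.2 of CFKN, and the second is their Proposition~2.1.

\begin{theorem}\label{thm:main}
For any forecaster, any data-dependent points $\bar\theta_n\in\R^d$ and any $\delta\in(0,1)$, the sets
\begin{equation}\label{eq:set}
\Theta_n=\bigl\{\theta\in\R^d: L_n(\theta)-L_n(\bar\theta_n)\le\beta_n\bigr\}
\end{equation}
with $\beta_n=\reg_n(\bar\theta_n)+\log\frac1\delta$ satisfy $\Pp[\exists n:\ts\notin\Theta_n]\le\delta$. In fact, with probability at least $1-\delta$, we have $R_1\cdots R_n<1/\delta$ for all $n$.
\end{theorem}

\begin{proof}
Let $G_n=1-\delta R_1\cdots R_n$ and $C_n=\{G_1>0,\dots,G_n>0\}$, so that $G_0=1-\delta$ and $C_0$ is the sure event. The term $L_n(\bar\theta_n)$ cancels in \eqref{eq:set}, so $\ts\in\Theta_n$ exactly when $G_n\ge0$. For every $n\ge1$,
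\begin{equation}\label{eq:chain}
\Pp[C_n]\ \ge\ \E[G_n;C_n]\ \ge\ \E[G_n;C_{n-1}]\ \ge\ \E[G_{n-1};C_{n-1}].
\end{equation}
The first inequality holds because $G_n\le1$. The second holds because $G_n\le0$ on $C_{n-1}\setminus C_n$. The third follows by conditioning on $\F_{n-1}$, because $\E[R_n|\F_{n-1}]=\int_{\{h>0\}}p_n\dd\nu\le1$. Thus $\E[G_n;C_n]$ is nondecreasing and starts at $1-\delta$. Hence $\Pp[\bigcap_nC_n]=\lim_n\Pp[C_n]\ge1-\delta$.
\end{proof}

\paragraph{Comparison with earlier proofs.}
All the proofs we know cancel the reference point, use that $p_n$ integrates to one, and pass to a limit in $n$. They differ in how they obtain uniformity over time.
\begin{itemize}
\item CFKN and \citet{KKMM} quote Ville's inequality. Its standard proof introduces the first crossing time and applies the optional stopping theorem \citep[see][]{Ramdas}, which needs a proof of its own.
\item The argument of \citet{Wald} and \citet{Robbins} splits the failure event by the first crossing time and evaluates each piece under a second law on trajectories. Here that law must be built from the forecaster and the covariate mechanism, and its density must be identified.
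\item Backward induction in the style of \citet{DS} fixes a horizon and bounds the conditional probability of a later crossing from every intermediate time. It distinguishes cases according to whether the threshold has been reached.
\item \citet{Gushchin} verifies, in three cases, a deterministic inequality involving a martingale transform, and then takes expectations. In our notation it reads
\[
G_n\mathbb I_{C_n}\ge G_0+\sum_{t=1}^n\mathbb I_{C_{t-1}}(G_t-G_{t-1}).
\]
This is what results from summing the pointwise form of the middle step of \eqref{eq:chain} over the rounds.
\end{itemize}
The proof above builds none of these auxiliary objects. It tracks coverage in place of failure, and it shifts the likelihood ratio so that the threshold sits at zero. A trajectory that fails then contributes a nonpositive amount. It can be dropped at once, with no record of when it failed.

\subsection{Algorithmic conversions}

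Let $q_t$ be $\F_{t-1}$-measurable distributions on $\R^d$. For $\lambda>0$, their scaled regret is
\[
\reg_{n,\lambda}(\theta)=-\frac1\lambda\sum_{t=1}^n\log\int e^{-\lambda\ell_t}\dd q_t-L_n(\theta).
\]
For $\lambda=1$, this is the regret of the mixture forecaster $p_t=\int p(\cdot|X_t,\theta)\dd q_t(\theta)$. For point masses at $\theta_t$, it equals $\sum_{t\le n}(\ell_t(\theta_t)-\ell_t(\theta))$ for every $\lambda$. Let $\tilde q_t$ be the probability measure proportional to $e^{-\ell_t/2}q_t$, and put
\[
d_\psi(z,z')=\frac{\psi(z)+\psi(z')}2-\psi\Bigl(\frac{z+z'}2\Bigr)\ge0,
\qquad
D_t(\theta)=d_\psi\bigl(\ip{\theta}{X_t},\ip{\ts}{X_t}\bigr).
\]
The normalizer of $\tilde q_t$ is almost surely finite, since its square is at most the mixture density at $Y_t$.

\begin{corollary}\label{cor:alg}
With probability at least $1-\delta$, for all $n$,
\[
\sum_{t=1}^n\log\int e^{D_t}\dd\tilde q_t<\frac12\reg_{n,1/2}(\ts)+\log\frac1\delta .
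\]
\end{corollary}

\begin{proof}
Use the forecaster $p_t=\int p\bigl(\cdot\big|X_t,\frac{\theta+\ts}2\bigr)\dd q_t(\theta)$. Since $\ell_t\bigl(\frac{\theta+\ts}2\bigr)=\frac12\ell_t(\theta)+\frac12\ell_t(\ts)-D_t(\theta)$, its likelihood ratio satisfies
\[
\log R_t=\log\int e^{D_t}\dd\tilde q_t+\log\int e^{-\ell_t/2}\dd q_t+\frac12\ell_t(\ts).
\]
Summed over $t\le n$, the last two terms give $-\frac12\reg_{n,1/2}(\ts)$. Now apply Theorem~\ref{thm:main}.
\end{proof}

\paragraph{Comparison with earlier proofs.}
Point masses give Theorem~2.4 of CFKN, whose printed statement has the inner inequality reversed by a misprint. Exponential weights with rate $1/2$, for which $\tilde q_t=q_{t+1}$, give their Theorem~4.5. The midpoint is taken from their shifted losses. Because a shifted mixture is itself a forecaster, the second martingale argument in their Proposition~2.3 is unnecessary.

\section{Regret bounds}\label{sec:regret}

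\emph{Exponential weights} with rate $\lambda$ and prior $q_1$ plays $q_t\propto e^{-\lambda L_{t-1}}q_1$. Our priors are finite mixtures of possibly degenerate Gaussians. The normalizers are then finite, since the convex function $L_{t-1}$ lies above an affine one. One bound covers all the applications.

\begin{proposition}\label{prop:regret}
Suppose that $\psi''\le M$. Let $a\in\R^d$, $A\in\R^{d\times k}$ and $\xi\sim N(0,\Id_k)$, and suppose that the law of $a+A\xi$ is a component of $q_1$ with weight $w>0$. Then exponential weights satisfies, for all $n$ and all $v\in\R^k$,
\[
\lambda\,\reg_{n,\lambda}(a+Av)\le\frac{\|v\|_2^2}2+\frac12\log\det\bigl(\Id_k+\lambda MA^\top\Lambda_nA\bigr)+\log\frac1w .
\]
\end{proposition}

\begin{proof}
The Hessian of $F(u)=\lambda L_n(a+Au)+\|u\|_2^2/2$ is at most $H=\Id_k+\lambda MA^\top\Lambda_nA$. Therefore $F(v+u)+F(v-u)\le2F(v)+u^\top Hu$. By the inequality of arithmetic and geometric means,
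\[
\int e^{-F(u)}\dd u=\int\frac{e^{-F(v+u)}+e^{-F(v-u)}}2\dd u
\ge e^{-F(v)}\int e^{-u^\top Hu/2}\dd u=\frac{(2\pi)^{k/2}e^{-F(v)}}{\sqrt{\det H}} .
\]
The normalizers of the $q_t$ telescope, so
\[
\prod_{t=1}^n\int e^{-\lambda\ell_t}\dd q_t=\int e^{-\lambda L_n}\dd q_1
\ge\frac{w}{(2\pi)^{k/2}}\int e^{-F(u)}\dd u\ge\frac{w\,e^{-F(v)}}{\sqrt{\det H}} .
\]
Taking logarithms gives the claim.
\end{proof}

Regret bounds of this kind are due to \citet{KN} and, in log-determinant form, \citet{KSF}. Pairing $u$ with $-u$ is the usual device for bounding the Gaussian measure of a shifted symmetric set \citep[see][]{VZ}. It lets us expand around the comparator itself. We therefore need no regularized minimizer, and neither of the Bregman information gains used in Propositions~3.1 and~3.2, Lemma~4.2 and Appendix~A of CFKN.

\section{Applications}\label{sec:appl}

The confidence sets and the choices of prior in this section are those of CFKN. We use twice that a positive semidefinite $k\times k$ matrix $Q$ satisfies
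\begin{equation}\label{eq:det}
\det(\Id_k+Q)\le\bigl(1+\operatorname{tr}(Q)/k\bigr)^k,
\end{equation}
which is the inequality of arithmetic and geometric means for the eigenvalues.

\subsection{Adaptively chosen covariates}

\begin{theorem}[CFKN, Theorem 4.1]
Suppose that $\psi''\le M$, and fix $\gamma>0$. For any data-dependent $\bar\theta_n$, the sets \eqref{eq:set} form a confidence sequence at level $\delta$ with
\[
\beta_n=\frac{\|\bar\theta_n\|_2^2}{2\gamma^2}+\frac12\log\det\bigl(\Id_d+\gamma^2M\Lambda_n\bigr)+\log\frac1\delta .
\]
If $\|X_t\|_2\le K$ for all $t$, the middle term is at most $\frac d2\log(1+\gamma^2MK^2n/d)$.
\end{theorem}

\begin{proof}
In Theorem~\ref{thm:main}, bound the regret by Proposition~\ref{prop:regret} with $\lambda=w=1$, $a=0$, $A=\gamma\,\Id_d$ and $v=\bar\theta_n/\gamma$. The last claim follows from \eqref{eq:det}.
\end{proof}

CFKN take $\bar\theta_n$ to minimize $L_n(\theta)+\|\theta\|_2^2/(2\gamma^2)$, which gives the smallest of these sets.

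\subsection{Obliviously chosen covariates}

Fix $n$. Suppose that, given $X_1,\dots,X_n$, the labels are independent with densities $p(\cdot|X_t,\ts)$. As in CFKN, we take $\Lambda_n$ to be invertible; otherwise one works in the span of the covariates. Let $\hat\theta$ minimize $L_n$ over the convex set $\mathcal S=\{\theta:\max_{t\le n}|\ip{\theta}{X_t}|\le b\}$. Let $\Psi(\theta)=\sum_{t\le n}\psi(\ip{\theta}{X_t})$, with Bregman divergence $\mathcal B_\Psi(\theta,\theta')=\Psi(\theta)-\Psi(\theta')-\ip{\nabla\Psi(\theta')}{\theta-\theta'}$.

\begin{theorem}[CFKN, Theorem 4.3]
Suppose that $\ts\in\mathcal S$, that $\psi''\le M$ on $\R$, and that $\psi''\ge m>0$ on $[-b,b]$. Then, with probability at least $1-\delta$,
\[
\mathcal B_\Psi(\ts,\hat\theta)\le d\log\Bigl(1+\frac{2M}m\Bigr)+2\log\frac1\delta .
\]
\end{theorem}

\begin{proof}
Condition on the covariates. Put $A=(m\Lambda_n/2)^{-1/2}$, $v=A^{-1}(\hat\theta-\ts)$ and $\Delta=L_n(\ts)-L_n(\hat\theta)$. Then
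\[
\|v\|_2^2\ \le\ \mathcal B_\Psi(\ts,\hat\theta)\ =\ \Delta-\ip{\nabla L_n(\hat\theta)}{\ts-\hat\theta}\ \le\ \Delta .
\]
These steps use, in order, that $\nabla^2\Psi\succeq m\Lambda_n$ on $\mathcal S$, that $L_n-\Psi$ is affine, and that $\hat\theta$ is optimal over $\mathcal S$. Apply Theorem~\ref{thm:main} and Proposition~\ref{prop:regret} with $\lambda=w=1$ and $a=\ts$. With probability at least $1-\delta$, they give
\[
\Delta\le\frac\Delta2+\frac d2\log\Bigl(1+\frac{2M}m\Bigr)+\log\frac1\delta .
\]
Solving for $\Delta$ completes the proof.
\end{proof}

\subsection{Ellipsoids and sparse parameters}

Let $[z]_b$ be the point of $[-b,b]$ nearest to $z$. Given distributions $q_t$ as in Corollary~\ref{cor:alg}, define
\begin{equation}\label{eq:ell}
\hat Y_t=\int[\ip{\theta}{X_t}]_b\dd\tilde q_t(\theta),
\qquad
\Theta_n=\Bigl\{\theta:\frac12\sum_{t=1}^n\bigl(\ip{\theta}{X_t}-\hat Y_t\bigr)^2\le\beta_n\Bigr\}.
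\end{equation}
The \emph{sparse prior} at scale $B$ draws a set $S\subseteq\{1,\dots,d\}$ with probability proportional to $2^{-|S|}/\binom d{|S|}$. It then draws the coordinates in $S$ independently from $N(0,B^2)$ and sets the others to zero.

\begin{theorem}[CFKN, Theorems 4.4, 4.6 and 4.7]
Suppose that $|\ip{\ts}{X_t}|\le b$ for all $t$ and that $\psi''\ge m>0$ on $[-b,b]$.
\begin{enumerate}
\item[(i)] The sets \eqref{eq:ell} form a confidence sequence at level $\delta$ with $\beta_n=\frac2m\reg_{n,1/2}(\ts)+\frac4m\log\frac1\delta$.
\item[(ii)] Suppose also that $\psi''\le M$, that $\|X_t\|_\infty\le K$ for all $t$, and that $\ts$ has $s\ge1$ nonzero coordinates and $\|\ts\|_2\le B$. For exponential weights with rate $1/2$ and the sparse prior, one may take
\[
\beta_n=\frac{4s}m\log\frac{2ed\sqrt{1+MB^2K^2n/2}}s+\frac4m\log\frac{2\sqrt e}\delta .
\]
\end{enumerate}
\end{theorem}

The bound on $|\ip{\ts}{X_t}|$ is not repeated in the statement of Theorem~4.7 of CFKN, but their proof uses it through their Theorem~4.6.

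\begin{proof}
(i) The derivative $\partial_zd_\psi(z,z')=\frac12\bigl(\psi'(z)-\psi'(\frac{z+z'}2)\bigr)$ is nonnegative for $z\ge z'$ and nonpositive for $z\le z'$. If $|z'|\le b$, then $[z]_b$ lies between $z'$ and $z$, so
\[
d_\psi(z,z')\ge d_\psi([z]_b,z')\ge\frac m8\bigl([z]_b-z'\bigr)^2,
\]
the last step by strong convexity. Applying Jensen's inequality twice, we get
\[
\log\int e^{D_t}\dd\tilde q_t\ge\int D_t\dd\tilde q_t\ge\frac m8\bigl(\hat Y_t-\ip{\ts}{X_t}\bigr)^2 .
\]
Sum over $t$ and use Corollary~\ref{cor:alg}.

(ii) Let $S$ be the support of $\ts$. Its prior weight $w$ satisfies $1/w\le2^{s+1}\binom ds\le2(2ed/s)^s$. Let $a=0$ and let $A$ have columns $Be_i$ for $i\in S$, where $e_i$ is the $i$th basis vector. Then $\ts=Av$ with $\|v\|_2\le1$, and $\operatorname{tr}(A^\top\Lambda_nA)\le sB^2K^2n$. Proposition~\ref{prop:regret} and \eqref{eq:det} give
\[
\frac12\reg_{n,1/2}(\ts)\le\frac12+\frac s2\log\Bigl(1+\frac{MB^2K^2n}2\Bigr)+s\log\frac{2ed}s+\log2 .
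\]
Substitute this into (i).
\end{proof}

\section{Discussion}\label{sec:disc}

The only probabilistic argument behind the results above is the chain \eqref{eq:chain}. The rest consists of choosing a forecaster and making deterministic estimates.

\paragraph{Extensions.}
The chain uses only that $R_t$ is $\F_t$-measurable and nonnegative with $\E[R_t|\F_{t-1}]\le1$. Theorem~\ref{thm:main} therefore holds in any model with positive conditional densities on a common support. For mixture forecasters it also covers the relaxed noise condition discussed by CFKN, namely
\[
\log\E\bigl[e^{uY_t}\big|\F_{t-1}\bigr]\le\psi\bigl(\ip{\ts}{X_t}+u\bigr)-\psi\bigl(\ip{\ts}{X_t}\bigr)\quad\text{for all }u\in\R .
\]
Indeed, after dropping the common term $-\log h(Y_t)$ from the losses, $R_t=\int e^{\ell_t(\ts)-\ell_t(\theta)}\dd q_t(\theta)$ still has conditional mean at most one.

\paragraph{Where the bound loses.}
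Each inequality in \eqref{eq:chain} has one source of slack. The first loses the likelihood ratio left on surviving trajectories. The second loses the overshoot of the trajectories that fail in round $n$. The third loses any mass that $p_n$ puts on impossible labels. Exact forms of Ville's inequality that retain such terms are given by \citet{dlP} and \citet{Bal}.

\appendix
\section{The main theorem contains Ville's inequality}\label{app}

This appendix is not used above. It explains why a proof of Theorem~\ref{thm:main} that quotes Ville's inequality should be counted together with a proof of that inequality.

\begin{proposition}
Let $(N_n)_{n\ge0}$ be a nonnegative martingale with $N_0=1$. In the Gaussian linear model with $d=1$, $X_t=1$ and $\ts=0$, there is a forecaster for which $(R_1\cdots R_n)_{n\ge0}$ has the same law as $(N_n)_{n\ge0}$. For this forecaster, the coverage claim of Theorem~\ref{thm:main} reads $\Pp[\sup_nN_n>1/\delta]\le\delta$.
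\end{proposition}

\begin{proof}
Put $Z_t=N_t/N_{t-1}$ if $N_{t-1}>0$, and $Z_t=1$ otherwise. A nonnegative martingale stays at zero once it gets there, so $N_n=Z_1\cdots Z_n$ almost surely. Also $\E[Z_t|Z_1,\dots,Z_{t-1}]=1$. Let $g_t(z_1,\dots,z_{t-1};\cdot)$ be the conditional quantile function of $Z_t$ given $Z_1,\dots,Z_{t-1}$. After a change on a null set of histories, it is always nonnegative with integral one over $(0,1)$.

Let $\varphi$ and $\Phi$ be the standard normal density and distribution function. Define recursively
\[
p_t(y)=g_t\bigl(R_1,\dots,R_{t-1};\Phi(y)\bigr)\varphi(y).
\]
This is a forecaster, and $R_t=g_t(R_1,\dots,R_{t-1};\Phi(Y_t))$. The variables $\Phi(Y_t)$ are independent and uniform, so $(R_t)_{t\ge1}$ has the law of $(Z_t)_{t\ge1}$.
\end{proof}

\begin{thebibliography}{99}

\bibitem[Abbasi-Yadkori et~al.(2012)]{APS}
Y.~Abbasi-Yadkori, D.~P\'al and C.~Szepesv\'ari. Online-to-confidence-set conversions and application to sparse stochastic bandits. \emph{AISTATS}, PMLR 22, 1--9, 2012.

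\bibitem[Balsubramani(2026)]{Bal}
A.~Balsubramani. Information on trajectories: martingales and random times. arXiv:2608.20337, 2026.

\bibitem[Clerico et~al.(2025)]{CFKN}
E.~Clerico, H.~Flynn, W.~Kot\l owski and G.~Neu. Confidence sequences for generalized linear models via regret analysis. arXiv:2504.16555, 2025.

\bibitem[de~la~Pe\~na et~al.(2026)]{dlP}
V.~H. de~la~Pe\~na, M.~J. Klass, V.~K. de~la~Pe\~na, A.~Ly, L.~Neishloss and F.~Lin. The exact Ville identity with applications to e-values. arXiv:2607.04620, 2026.

\bibitem[Doob(1953)]{Doob}
J.~L. Doob. \emph{Stochastic Processes}. Wiley, 1953.

\bibitem[Dubins and Savage(1965)]{DS}
L.~E. Dubins and L.~J. Savage. \emph{How to Gamble If You Must: Inequalities for Stochastic Processes}. McGraw-Hill, 1965.

\bibitem[Gushchin(2014)]{Gushchin}
A.~A. Gushchin. On pathwise counterparts of Doob's maximal inequalities. arXiv:1410.8264, 2014.

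\bibitem[Kakade and Ng(2004)]{KN}
S.~M. Kakade and A.~Y. Ng. Online bounds for Bayesian algorithms. \emph{Advances in Neural Information Processing Systems} 17, 2004.

\bibitem[Kakade et~al.(2005)]{KSF}
S.~M. Kakade, M.~W. Seeger and D.~P. Foster. Worst-case bounds for Gaussian process models. \emph{Advances in Neural Information Processing Systems} 18, 2005.

\bibitem[Kirschner et~al.(2025)]{KKMM}
J.~Kirschner, A.~Krause, M.~Meziu and M.~Mutn\'y. Confidence estimation via sequential likelihood mixing. arXiv:2502.14689, 2025.

\bibitem[Ramdas(2018)]{Ramdas}
A.~Ramdas. Proof of Ville's inequality. Lecture notes for course 36-771, Carnegie Mellon University, 2018.

\bibitem[Robbins(1970)]{Robbins}
H.~Robbins. Statistical methods related to the law of the iterated logarithm. \emph{Annals of Mathematical Statistics} 41, 1397--1409, 1970.

\bibitem[van~der~Vaart and van~Zanten(2008)]{VZ}
A.~W. van~der~Vaart and J.~H. van~Zanten. Reproducing kernel Hilbert spaces of Gaussian priors. \emph{IMS Collections} 3, 200--222, 2008.

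\bibitem[Ville(1939)]{Ville}
J.~Ville. \emph{\'Etude critique de la notion de collectif}. Gauthier-Villars, 1939.

\bibitem[Wald(1945)]{Wald}
A.~Wald. Sequential tests of statistical hypotheses. \emph{Annals of Mathematical Statistics} 16, 117--186, 1945.

\end{thebibliography}

\end{document}
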